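\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof: \ }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1: \ }}
\newcommand{\eop}{\hfill\vrule height6pt width6pt depth0pt\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Prim}{{\rm Prim}\,}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Corners of quotients of $L(L_1)$}
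\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A unital Banach algebra is isometrically isomorphic to a corner $pQp$ of a quotient $Q$ of $L(L_1)$ if and only if its cardinality is at most the continuum $\cc$. The ideal that is factored out can be placed between the representable and the Dunford--Pettis operators, or between the Dunford--Pettis operators and the maximal ideal. Hence the closed ideals and the primitive ideal space of every Banach algebra of that size reappear in $L(L_1)$. In particular, $L(L_1)$ has $2^\cc$ primitive ideals, and each of the two gaps contains $2^\cc$ closed ideals with pairwise non isomorphic quotients.
\end{abstract}

\section{Introduction}\label{intro}

Much of the work on the algebra $L(X)$ of bounded operators on a classical Banach space $X$ has gone into counting its closed two-sided ideals. For $c_0$ and $\ell_p$, $1\le p<\infty$, only one of them is non trivial. For $L_p=L_p(0,1)$, $1<p\ne2<\infty$, Johnson and Schechtman \cite{js} found $2^\cc$, which is as many as an algebra of cardinality $\cc$ can have. Freeman, Schlumprecht and Zs\'ak \cite{fsz} did the same for $\ell_p\oplus\ell_q$, $1<p<q<\infty$. For $L_1$, Pietsch \cite{pietsch} asked whether the number is even infinite. Johnson, Pisier and Schechtman \cite{jps} answered him by constructing a continuum of closed ideals in $L(L_1)$.

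The ideals of \cite{jps} are {\sl small}, meaning that they consist of strictly singular (equivalently, weakly compact) operators. The other ideals are called {\sl large}. Three large proper closed ideals are classical:
\[
\cR\subset\cD\subset\cM .
\]
Here $\cR$ consists of the representable operators, which are those that factor through $\ell_1$. It is the smallest large ideal and contains all the small ones. The ideal $\cD$ consists of the Dunford--Pettis operators. The operators through which the identity does not factor form $\cM$, the unique maximal ideal by a theorem of Enflo and Starbird \cite{es}. The introduction of \cite{jps} gives references for these facts. It also asks whether there is a fourth large ideal, and whether there are more than $\cc$ closed ideals altogether.

Two recent preprints address these questions. Nasseri \cite{nasseri} proved that the closed span of the products of two Dunford--Pettis operators lies strictly between $\cR$ and $\cD$. Acuaviva \cite{acu} constructed complemented subspaces of $L_1$ isomorphic to neither $\ell_1$ nor $L_1$. He also announced, deferring the details, that his method gives $2^\cc$ closed ideals in $L(L_1)$. We therefore do not claim the bare count as new. Our purpose is to show that $L(L_1)$ contains the ideal structure of {\sl every} Banach algebra of its own size.

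A {\sl corner} of an algebra $Q$ is a subalgebra $pQp$ with $p$ an idempotent. In Section \ref{large} we prove that every unital Banach algebra $A$ of cardinality at most $\cc$ is isometrically isomorphic to a corner of $L(L_1)/\cI$ for some closed ideal $\cI$. One can require $\cR\subset\cI\subset\cD$, or else $\cD\subset\cI\subset\cM$. In either case a single operator represents the idempotent for all $A$. The cardinality condition is necessary, since $L(L_1)$ has cardinality $\cc$. The idempotent is needed as well: $L(L_1)$ is isomorphic to the $2\times2$ matrices over itself, so not even the scalar field is a quotient of it. Finally, small ideals cannot be used in this way. The product of two weakly compact operators on $L_1$ is compact, so no such operator is a non zero idempotent modulo a non zero closed ideal.

Section \ref{primitive} draws the consequences. Let $B$ be any Banach algebra of cardinality at most $\cc$. The lattice of closed ideals of $B$ is a complete homomorphic image of an interval of large closed ideals of $L(L_1)$, and it embeds into that interval with closed sums and products preserved. The primitive ideal space of $B$ is homeomorphic to a locally closed subset of that of $L(L_1)$. So $L(L_1)$, which has only one maximal ideal, has $2^\cc$ primitive ideals. Already the case where $A$ is the scalar field gives something. Johnson, Phillips and Schechtman \cite{shai} asked, in the setting $1<p<\infty$, whether a quotient of $L(L_p)$ by a non trivial closed ideal can contain a minimal idempotent. For $p=1$ it can.

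Earlier realizations of prescribed algebras or ideal lattices use spaces built for the purpose. Mankiewicz \cite{man} constructed $X$ such that $L(X)$ maps onto $C(\beta\N)$. Motakis \cite{motakis} realized every separable $C(K)$ as a Calkin algebra. Liu and Shen \cite{liushen} constructed $X$ such that the closed subspaces of $\ell_\infty$ form an interval of closed ideals of $L(X)$.

Here is the idea of the proof. We build a graph with coloured edges on a union of Cantor sets and let $T_c$ be one step of the random walk along the edges of colour $c$. The graph is assembled from the finite random graphs of Section \ref{thelemma}, which make it rigid in the following sense. Move by an arbitrary operator, take one step of the walk, and move by another arbitrary operator. Then, almost surely, every path from the first point to the last one uses that step. This lets us attach to any operator a linear combination of words in the colours, in a way that becomes multiplicative when some $T_c$ is placed between the factors.

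Several ingredients are borrowed. The unique decomposition of paths is modelled on Varopoulos's treatment of measures on independent sets \cite{var}, which is also the tool in \cite{nasseri}. The use of random finite dimensional pieces and an ultrafilter to obtain a homomorphism goes back to \cite{man}. To get above $\cD$ we mix in Rosenthal's biased coin \cite{ros} and control it by Bonami's inequality \cite{bonami}, a combination that is also used in \cite{acu}.

The scalar field $\K$ may be $\mathbb R$ or $\mathbb C$. Ideals are two-sided, and the identity of a unital Banach algebra has norm one. We write $[N]=\{1,\dots,N\}$. Paths in a directed graph follow the directions of the edges and may have length zero.

\section{A Lemma}\label{thelemma}

Let $\Lambda$ be a finite set and let $\pi_{\lambda,i}$, for $\lambda\in\Lambda$ and $i\in[d]$, be permutations of $[N]$. They define a directed graph on $[N]$. It has an edge $e=(\lambda,i,z)$ for each $\lambda$, $i$ and $z\in[N]$, leading from $s(e)=z$ to $t(e)=\pi_{\lambda,i}(z)$. The first part of the lemma is a standard mixing property. The second is the source of all the rigidity in this paper.

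\begin{lemma}\label{lemma}
Given $\Lambda$, $r\in\N$ and $\eps>0$, there is $d$ such that for all sufficiently large $N$ the permutations can be chosen with the following properties.
\begin{enumerate}
\item If $\lambda\in\Lambda$ and $f,g:[N]\to\K$ are bounded by $1$, then
\[
\Big|\frac1{Nd}\sum_{z,i}f(z)g(\pi_{\lambda,i}z)-\frac1{N^2}\sum_zf(z)\sum_zg(z)\Big|\le\eps .
\]
\item Let $a$ and $b$ be any maps from subsets of $[N]$ into $[N]$. Call an edge $e$ bad if $a(s(e))$ and $b(t(e))$ are defined, $b(t(e))$ has at most $N^{3/4}$ preimages under $b$, and some path of length at most $r$ that does not use $e$ leads from $a(s(e))$ to $b(t(e))$. Then there are at most $\eps Nd$ bad edges.
\end{enumerate}
\end{lemma}

\pf
Fix $d\ge\max\{256/\eps^2,\,9(2r+1)/\eps\}$ and choose the permutations independently and uniformly. We show that each property fails with probability tending to $0$ as $N\to\infty$.

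For $E,E'\subset[N]$, the variable $Y=|\pi_{\lambda,i}(E)\cap E'|$ is hypergeometric with mean $|E||E'|/N$. Hoeffding's estimate for sampling without replacement \cite[Section 6]{hoeffding} gives $\E\exp(x(Y-\E Y))\le\exp(x^2N/8)$ for real $x$. So for $f=1_E$ and $g=1_{E'}$, the expression in (1) exceeds $\eps/16$ with probability at most
\[
2\exp\big(-2(\eps/16)^2Nd\big)\le2\exp(-2N).
\]
There are only $|\Lambda|4^N$ triples $(\lambda,E,E')$. A function bounded by $1$ is a combination, with coefficients $\pm1$ and $\pm\sqrt{-1}$, of four averages of indicator functions. This takes care of (1).

Suppose that (2) fails for $a$ and $b$. Choose a path as in the definition for each bad edge, and join two bad edges if one lies on the path of the other. Any $k$ bad edges span at most $rk$ joins, so one of them is joined to at most $2r$ of the others. Since there are more than $9(2r+1)N$ bad edges, a greedy choice gives a set $W$ of $9N$ of them whose paths all avoid $W$.

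Now fix $a$, $b$ and a set $W$ of $9N$ triples $(\lambda,i,z)$, and estimate the probability that this happens. Put $D=|\Lambda|d$ and condition on $t(e)$ for all $e\notin W$. For $e\in W$, at most $(D+1)^r$ vertices can be reached from $a(s(e))$ in at most $r$ steps outside $W$. So $t(e)$ must fall in a known set of at most $q=N^{3/4}(D+1)^r$ vertices. Let $m_{\lambda,i}$ be the number of members of $W$ that begin with $(\lambda,i)$. The number of equally likely ways to complete the permutations is
\[
\prod_{\lambda,i}m_{\lambda,i}!\ \ge\ \frac{(9N)!}{D^{9N}}\ \ge\ \Big(\frac ND\Big)^{9N},
\]
and at most $q^{9N}$ of them are admissible. Summing over $a$, $b$ and $W$, we see that (2) fails with probability at most
\[
(N+1)^{2N}\,2^{ND}\Big(\frac{qD}N\Big)^{9N}=\big(C(N+1)^2N^{-9/4}\big)^N ,
\]
where $C$ does not depend on $N$.
\eop

\begin{rem}\rm
The proof bounds the number of bad edges by $9(2r+1)N$. The order $N$ cannot be improved: if $a$ is the identity and $b=\pi_{\lambda,1}^{-1}$, every edge $(\lambda,1,z)$ is bad. Equal constant maps show that some restriction on the preimages is necessary.
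\end{rem}

\section{Large Ideals in $L(L_1)$}\label{large}

Throughout, $(\cI_0,\cI_1)$ is one of the pairs $(\cR,\cD)$ and $(\cD,\cM)$. Let $\Gamma=\{0,1\}^\N$, and let $\F$ be the set of finite words in the alphabet $\Gamma$. Concatenation makes $\ell_1(\F)$ a Banach algebra whose identity $1$ is the empty word.

\begin{theorem}\label{theorem}
There is a positive norm one operator $T\in\cI_1$ with the following property. For every unital Banach algebra $A$ of cardinality at most $\cc$ there is a closed ideal $\cI$ with $\cI_0\subset\cI\subset\cI_1$ such that $p=T+\cI$ is an idempotent in $Q=L(L_1)/\cI$ and $pQp$ is isometrically isomorphic to $A$.
\end{theorem}

The theorem follows quickly from a statement that does not mention $A$.

\begin{proposition}\label{free}
There are positive norm one operators $T_c\in\cI_1$, $c\in\Gamma$, and a linear contraction $\phi:L(L_1)\to\ell_1(\F)$ such that $\phi$ vanishes on $\cI_0$, $\phi(\Id)=1$, and
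\begin{equation}\label{mult}
\phi(UT_cV)=\phi(U)\,c\,\phi(V)\qquad(U,V\in L(L_1),\ c\in\Gamma).
\end{equation}
\end{proposition}

\pfof{Theorem \ref{theorem}}
Fix $c_0\in\Gamma$ and put $T=T_{c_0}$. Given $A$, let $\chi$ map $\Gamma$ onto the closed unit ball of $A$ with $\chi(c_0)=1$. Extend $\chi$ to a contractive unital homomorphism $\ell_1(\F)\to A$ and put $\Phi=\chi\circ\phi$. Then $\Phi(\Id)=1$ and $\Phi(T_c)=\chi(c)$. Moreover, for all operators $U,S,V$,
\begin{equation}\label{Phi}
\Phi(UTV)=\Phi(U)\Phi(V),\qquad \Phi(UTSTV)=\Phi(U)\Phi(S)\Phi(V).
\end{equation}
Define
\[
\cI=\{S\in\cI_1:\ \Phi(USV)=0\text{ for all }U,V\in L(L_1)\}.
\]
This is a closed ideal between $\cI_0$ and $\cI_1$, and $\Phi$ induces a contraction on $Q$. Taking $S=\Id$ in (\ref{Phi}) shows that $T^2-T\in\cI$.

The corner $pQp$ consists of the classes of the operators $TST$, and $\Phi(TST)=\Phi(S)$. By (\ref{Phi}), $\Phi$ is multiplicative on $pQp$. It is injective there because $\Phi(S)=0$ implies $TST\in\cI$. Each element $\chi(c)$ of the unit ball of $A$ is the image of $TT_cT$, which has norm at most one. So $\Phi:pQp\to A$ is onto and its inverse is a contraction.
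\eop

The rest of this section proves Proposition \ref{free}. Put $\rho=0$ for the pair $(\cR,\cD)$ and $\rho=1/2$ for the pair $(\cD,\cM)$, and let $\rho_n=\rho/n$.

\medskip\noindent{\bf The graph.}
We choose $d_j$, $N_j$ and a graph $G_j$ on $[N_j]$ by induction on $j\ge1$. Put $B_j=N_1\cdots N_{j-1}$, with $B_1=1$, and $\eps_j=2^{-j}B_j^{-2}$. Let $\Lambda_j$ be the finite set of all lists
\begin{equation}\label{list}
\big(n,\ c,\ (\xi_k,\zeta_k)_{k<j},\ (x_k,i_k)_{n\le k<j}\big)
\end{equation}
with $1\le n\le j$, $c\in\{0,1\}^n$, $\xi_k,\zeta_k\in\{-1,1\}$, $x_k\in[N_k]$ and $i_k\in[d_k]$. Apply Lemma \ref{lemma} to $\Lambda_j$ with $r=j$ and $\eps=\eps_j$ to get $d_j$, $N_j$ and $G_j$. At most $R_j=(|\Lambda_j|d_j+1)^j$ vertices of $G_j$ can be reached from a given one in at most $j$ steps. We take $N_j\ge2$ so large that
\begin{equation}\label{Nlarge}
R_jN_j^{-1/20}+2B_jN_j^{-1/4}\le2^{-j}.
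\end{equation}
Put $\delta_j=\sum_{k>j}\eps_k$. Then $N_j^2\delta_j\le2^{-j}$ for $j\ge1$.

Let $\Delta=\{-1,1\}^\N$ and $\Omega_n=\Delta\times\prod_{j\ge n}[N_j]$, with the uniform product probability $\mu_n$. For $\omega=(\xi,x)\in\Omega_n$ we write $\omega_j=x_j$. Let $\Omega$ be the disjoint union of the $\Omega_n$ and let $\mu=\sum_n\mu_n$. The space $L_1(\mu)$ is lattice isometric to $L_1(0,1)$, and we work with it from now on.

An {\sl edge} in $\Omega_n$ of {\sl colour} $c\in\{0,1\}^n$ is a tuple $e=(c,\xi,x,\zeta,i)$ with $(\xi,x)\in\Omega_n$, $\zeta\in\Delta$ and $i\in\prod_{j\ge n}[d_j]$. For $j\ge n$, let $\lambda_j(e)\in\Lambda_j$ be the list (\ref{list}) read off from $n$ and $e$. The edge $e$ leads from
\[
s(e)=(\xi,x)\quad\text{to}\quad t(e)=(\xi\zeta,y),\qquad\text{where } y_j=\pi_{\lambda_j(e),i_j}(x_j).
\]
Thus $e^{(j)}=(\lambda_j(e),i_j,x_j)$ is an edge of $G_j$ from $s(e)_j$ to $t(e)_j$. Two distinct edges of $\Omega$ give distinct edges of $G_j$ for all large $j$.

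Let $P_{n,c}$ be the law of the following random edge of colour $c$. The coordinates of $\xi,x,\zeta,i$ are independent, each $\zeta_k$ has mean $\rho_n$, and all the other coordinates are uniform. For fixed $c,\xi,\zeta,i$, the map $x\mapsto y$ is triangular and is a bijection on each $\prod_{n\le k\le j}[N_k]$. So it preserves the uniform measure, and both $s(e)$ and $t(e)$ have law $\mu_n$. For $c\in\Gamma$, let $c|n$ denote its first $n$ digits. The formula
\[
\int(T_cf)\,g\,d\mu=\sum_n\int f(s(e))\,g(t(e))\,dP_{n,c|n}(e)\qquad(f\in L_1,\ g\in L_\infty)
\]
defines a positive operator $T_c$ of norm one.

For a function $f$ on $\Omega_n$ and $j\ge n-1$, let $\E_jf$ be obtained by integrating out the variables $x_k$ with $k>j$. The signs $\xi$ are not integrated.

\begin{lemma}\label{mixing}
Let $f,g$ be Borel functions on $\Omega_n$ and let $j\ge n-1$. Let $h$ be a Borel function of the edge that does not depend on $(x_k,i_k)_{k>j}$. If $f,g,h$ are bounded by $1$, then
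\begin{equation}\label{mix1}
\Big|\int h\cdot(f\circ s)(g\circ t)\,dP_{n,c}-\int h\cdot(\E_jf\circ s)(\E_jg\circ t)\,dP_{n,c}\Big|\le\delta_j .
\end{equation}
Also,
\begin{equation}\label{mix2}
\Big|\int(f\circ s)(g\circ t)\,dP_{n,c}-\int f\,d\mu_n\int g\,d\mu_n\Big|\le\delta_{n-1}+\rho_n .
\end{equation}
\end{lemma}

\pf
Let $k>j$ and condition on $\xi$, $\zeta$ and $(x_l,i_l)_{l<k}$. This fixes $h$, $\lambda_k(e)$ and $(y_l)_{l<k}$. By Lemma \ref{lemma}(1), the integrals of $h\cdot(\E_kf\circ s)(\E_kg\circ t)$ and $h\cdot(\E_{k-1}f\circ s)(\E_{k-1}g\circ t)$ differ by at most $\eps_k$. Summing over $k$ and using martingale convergence gives (\ref{mix1}).

For (\ref{mix2}), take $h=1$ and $j=n-1$. The functions $F=\E_{n-1}f$ and $G=\E_{n-1}g$ are functions on $\Delta$, and their Walsh expansions give $|\E F(\xi)G(\xi\zeta)-\E F\,\E G|\le\rho_n$.
\eop

\noindent{\bf Rigidity.}
We use the standard representation of operators on $L_1$ by measures; see \cite{kalton} or \cite[Section 1]{liu}. A positive operator $S$ determines a Borel measure $\kappa_S$ on $\Omega\times\Omega$ with $\kappa_S(E\times E')=\int_{E'}S1_E\,d\mu$ for $E$ of finite measure. Every operator is a linear combination of positive ones. So $\kappa_S$ is defined by linearity on each $\Omega_n\times\Omega$ for every $S$, and its total variation there is at most $\|S\|$.

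Fix positive operators $U,V$, a letter $c\in\Gamma$, and $n,m\in\N$. Disintegrating $\kappa_V$ and $\kappa_U$ gives kernels $k'$ and $k$ from $\Omega_m$ to $\Omega_n$ with $k'(\cdot,E)=V1_E$ and $k(\cdot,E)=U^*1_E$ almost everywhere on $\Omega_m$. Define a finite measure on triples $(\omega,e,\omega')$, with $\omega,\omega'\in\Omega_n$ and $e$ an edge in $\Omega_m$, by
\[
\theta_{n,m}(d\omega,de,d\omega')=k'(s(e),d\omega)\,k(t(e),d\omega')\,P_{m,c|m}(de).
\]
By the definition of $T_c$, the restriction of $\kappa_{UT_cV}$ to $\Omega_n\times\Omega_n$ is the sum over $m$ of the images of $\theta_{n,m}$ under $(\omega,e,\omega')\mapsto(\omega,\omega')$.

\begin{lemma}\label{rigid}
For $\theta_{n,m}$-almost every $(\omega,e,\omega')$, every path from $\omega$ to $\omega'$ contains $e$.
\end{lemma}

\pf
Write $\theta=\theta_{n,m}$ and $P=P_{m,c|m}$. If we replace $V$ by $1_{[V1_{\Omega_n}\le M]}V$ and $U$ by $1_{[U1_{\Omega_m}\le M]}U$, the resulting measures increase to $\theta$ as $M\to\infty$. After scaling we may therefore assume that
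\begin{equation}\label{normal}
\|U\|\le1,\qquad\|V\|\le1,\qquad U1_{\Omega_m}\le1,\qquad V1_{\Omega_n}\le1 .
\end{equation}
For $j\ge\max\{n,m\}$, let $Z_j$ be the set of triples for which $G_j$ has a path of length at most $j$ from $\omega_j$ to $\omega'_j$ that avoids $e^{(j)}$. If some path from $\omega$ to $\omega'$ avoids $e$, then the triple is in $Z_j$ for all large $j$. So it is enough to prove that $\theta(Z_j)\le3\cdot2^{-j}$.

Fix $j$ and write $N=N_j$. For $u,v\in[N]$ define functions on $\Omega_m$ by
\[
f_u=k'(\cdot,\{\omega:\omega_j=u\}),\qquad g_v=k(\cdot,\{\omega':\omega'_j=v\}).
\]
By (\ref{normal}) we may assume that $\sum_uf_u\le1$ and $\sum_vg_v\le1$ everywhere, and each $f_u$ and $g_v$ has integral at most $1/N$. Let $h_{u,v}(e)$ be $1$ if $G_j$ has a path of length at most $j$ from $u$ to $v$ that avoids $e^{(j)}$, and $0$ otherwise. Then
\begin{equation}\label{Zj}
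\theta(Z_j)=\sum_{u,v}\int h_{u,v}\cdot(f_u\circ s)(g_v\circ t)\,dP .
\end{equation}
Let $H_v\subset\Delta$ be the set where $\E_{m-1}g_v>N^{-1/2}$. It has measure at most $N^{-1/2}$. Split $g_v=g_v'+g_v''$, where $g_v'(\xi,x)=1_{H_v}(\xi)g_v(\xi,x)$.

We first estimate the contribution of the $g_v'$ to (\ref{Zj}). Since $\rho_m\le1/2$, Bonami's inequality \cite[Chapter III, Theorem 3]{bonami} gives
\[
|\E F(\xi)G(\xi\zeta)|\le\|F\|_{5/4}\|G\|_2
\]
for functions $F,G$ on $\Delta$. Apply it to $F=\E_{m-1}f_u$ and $G=1_{H_v}$. As $0\le F\le1$ and $\E F\le1/N$, each pair $(u,v)$ contributes at most $N^{-4/5}N^{-1/4}$. The function $h_{u,v}$ vanishes for all but at most $NR_j$ pairs. So the $g_v'$ contribute at most $R_jN^{-1/20}$.

In the remaining sum, (\ref{mix1}) lets us replace $f_u$ and $g_v''$ by $\E_jf_u$ and $\E_jg_v''$, with a total error of at most $N^2\delta_j\le2^{-j}$. Now condition on $\xi$, $\zeta$ and $(x_l,i_l)_{l<j}$. This fixes $\lambda=\lambda_j(e)$. It also makes $\E_jf_u\circ s$ a function $\alpha(x_j,u)$ of $x_j$, and $\E_jg_v''\circ t$ a function $\beta(y_j,v)$ of $y_j$. The conditional value of the sum is
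\begin{equation}\label{cond}
\frac1{Nd_j}\sum_{z,i}\sum_{u,v}h_{u,v}(\lambda,i,z)\,\alpha(z,u)\,\beta(\pi_{\lambda,i}z,v).
\end{equation}
The matrices $\alpha$ and $\beta$ are non negative, with row sums at most $1$. The function $\E_{m-1}g_v''$ is at most $N^{-1/2}$, and it is the average of $\E_jg_v''$ over at most $B_jN$ points. Hence
\begin{equation}\label{column}
\sum_z\beta(z,v)\le B_jN^{1/2}\qquad(v\in[N]).
\end{equation}

Choose all the values $a(z)$ and $b(z)$, $z\in[N]$, independently. Let $a(z)=u$ with probability $\alpha(z,u)$ and $b(z)=v$ with probability $\beta(z,v)$, and leave them undefined with the remaining probability. Then (\ref{cond}) is the expected proportion, among the $Nd_j$ edges $e'=(\lambda,i,z)$, of those for which $a(s(e'))$ and $b(t(e'))$ are defined and are joined by a path of length at most $j$ avoiding $e'$.

By Lemma \ref{lemma}(2), the edges among these for which $b(t(e'))$ has at most $N^{3/4}$ preimages contribute at most $\eps_j$. Given that $b(z)=v$, the expected number of preimages of $v$ is at most $1+B_jN^{1/2}$, by (\ref{column}). So by Markov's inequality the other edges contribute at most $2B_jN^{-1/4}$. Altogether, using (\ref{Nlarge}),
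\[
\theta(Z_j)\le R_jN^{-1/20}+2^{-j}+\eps_j+2B_jN^{-1/4}\le3\cdot2^{-j}.
\]
\eop

\noindent{\bf Densities along paths.}
Let $w=c_\ell\cdots c_1$ be a word in the alphabet $\{0,1\}^n$. Let $P_{n,w}$ be the law of the random path $\gamma=(e_1,\dots,e_\ell)$ that starts at a point with law $\mu_n$ and uses colour $c_k$ at step $k$, with new independent $\zeta$ and $i$ at each step. If $w$ is empty, the path is a single point. Every vertex of $\gamma$ has law $\mu_n$.

A splitting $w=w''c_kw'$ cuts $\gamma$ into an initial part $\gamma'$, the edge $e_k$, and a final part $\gamma''$. Given $e_k$, the two parts are independent. Their laws are $P_{n,w'}$ conditioned to end at $s(e_k)$, and $P_{n,w''}$ conditioned to start at $t(e_k)$.

Let $\partial\gamma\in\Omega_n\times\Omega_n$ be the pair formed by the first and last vertices of $\gamma$, and let $\nu_{n,w}$ be its law. For an operator $S$, take the density of the part of $\kappa_S$ that is absolutely continuous with respect to $\nu_{n,w}$, and compose it with $\partial$. This gives a function $D_{n,w}(S)\in L_1(P_{n,w})$ that depends linearly on $S$.

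\begin{lemma}\label{paths}
For fixed $n$ the measures $\nu_{n,w}$ are mutually singular, so $\sum_w\|D_{n,w}(S)\|_1\le\|S\|$. If $U$ and $V$ are positive and $c\in\Gamma$, then for $P_{n,w}$-almost every $\gamma$,
\begin{equation}\label{product}
D_{n,w}(UT_cV)(\gamma)=\sum_{w=w''(c|n)w'}D_{n,w''}(U)(\gamma'')\,D_{n,w'}(V)(\gamma').
\end{equation}
\end{lemma}

\pf
Apply Lemma \ref{rigid} with $U$ and $V$ products of the operators $T_c$, and do so for each subpath of $\gamma$. We get a Borel set $H_w$ of paths, of full $P_{n,w}$-measure, with the following property. If $\gamma\in H_w$, any path with the same endpoints as a subpath of $\gamma$ contains all the edges of that subpath.

Comparison with paths of length zero shows that such a $\gamma$ never repeats a vertex. Two members of $\bigcup_wH_w$ with the same endpoints have the same edges and repeat no vertex, so they are equal. Thus $\partial$ is injective on $\bigcup_wH_w$. Injective Borel images of Borel sets are Borel \cite[Section 15.A]{kechris}. So the sets $\partial H_w$ are disjoint Borel carriers of the $\nu_{n,w}$, which proves the first assertion.

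To prove (\ref{product}), remove a null set from $H_w$ to get a Borel set $H$ with two properties.
\begin{itemize}
\item[(i)] The $\nu_{n,w}$-singular part of $\kappa_{UT_cV}$ gives no mass to $\partial H$.
\item[(ii)] For each splitting in (\ref{product}) and each $\gamma\in H$, the pair $\partial\gamma'$ lies outside a fixed Borel carrier of the $\nu_{n,w'}$-singular part of $\kappa_V$, and $\partial\gamma''$ lies outside a fixed Borel carrier of the $\nu_{n,w''}$-singular part of $\kappa_U$.
\end{itemize}
Let $H'\subset H$ be Borel. By (i) and the injectivity of $\partial$,
\begin{equation}\label{sumtheta}
\int_{H'}D_{n,w}(UT_cV)\,dP_{n,w}=\sum_m\theta_{n,m}\{(\omega,e,\omega'):(\omega,\omega')\in\partial H'\}.
\end{equation}
By Lemma \ref{rigid}, for almost every triple counted on the right, $e$ is an edge of the path $\gamma\in H'$ with $\partial\gamma=(\omega,\omega')$. In particular only $m=n$ contributes.

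Let $\psi_k(\gamma)$ be the triple formed by the first vertex, the $k$th edge and the last vertex of $\gamma$. The sets $\psi_k(H')$ are Borel and disjoint. So the right side of (\ref{sumtheta}) is the sum of $\theta_{n,n}(\psi_k(H'))$ over those $k$ with $c_k=c|n$.

Fix such a $k$ and the corresponding splitting. By (ii), $\theta_{n,n}(\psi_k(H'))$ does not change if $\kappa_V$ and $\kappa_U$ are replaced by their absolutely continuous parts with respect to $\nu_{n,w'}$ and $\nu_{n,w''}$. After this replacement, the conditional independence of $\gamma'$ and $\gamma''$ shows that $\theta_{n,n}$ is the image under $\psi_k$ of the measure
\[
D_{n,w''}(U)(\gamma'')\,D_{n,w'}(V)(\gamma')\,dP_{n,w}(\gamma).
\]
Since $\psi_k$ is injective on $H_w$, the two sides of (\ref{product}) have the same integral over $H'$.
\eop

\pfof{Proposition \ref{free}}
To pass from densities to numbers we keep only their uniformly integrable parts. Fix a free ultrafilter $\cU$ on $\N$. If $P_n$ are probabilities and $f_n\in L_1(P_n)$ satisfy $\sup_n\|f_n\|_1<\infty$, put
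\[
\tau(f_n)=\lim_{K\to\infty}\lim_{n\to\cU}\int_{[|f_n|\le K]}f_n\,dP_n .
\]
The outer limit exists because $\sigma(K)=\lim_\cU\int_{[|f_n|\le K]}|f_n|\,dP_n$ increases to a finite limit $\sigma(\infty)$. Clearly $|\tau(f_n)|\le\lim_\cU\|f_n\|_1$.

Other truncations give the same value. Suppose that $E_n^k$ are sets such that $\eta_k:=\sup_n(1-P_n(E_n^k))\to0$ and $\sup_n\|f_n1_{E_n^k}\|_\infty<\infty$ for each $k$. Then
\[
\lim_{n\to\cU}\Big|\int_{E_n^k}f_n\,dP_n-\int_{[|f_n|\le K]}f_n\,dP_n\Big|\le\sigma(\infty)-\sigma(K)+K\eta_k .
\]
Letting first $k$ and then $K$ tend to infinity, we get
\begin{equation}\label{trunc}
\tau(f_n)=\lim_{k\to\infty}\lim_{n\to\cU}\int_{E_n^k}f_n\,dP_n .
\end{equation}
Taking $E_n^k=[|f_n|\le k,\ |g_n|\le k]$ shows that $\tau$ is additive. Homogeneity is clear, so $\tau$ is linear.

For $w\in\F$, let $w|n$ be obtained by replacing each letter $c$ by $c|n$. Define
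\[
\phi_w(S)=\tau\big(D_{n,w|n}(S)\big),\qquad\phi(S)=\sum_{w\in\F}\phi_w(S)\,w .
\]
Finitely many distinct words have distinct restrictions for large $n$. So Lemma \ref{paths} gives $\sum_w|\phi_w(S)|\le\|S\|$. On $\Omega_n\times\Omega$ the measure $\kappa_\Id$ is the measure $\nu_{n,w}$ of the empty word, so $\phi(\Id)=1$.

It suffices to prove (\ref{mult}) for positive $U$ and $V$. Fix $w\in\F$. For large $n$, the splittings of $w|n$ at the letter $c|n$ are exactly the restrictions of the splittings $w=w''cw'$. Fix one of these and put $f_n=D_{n,w'|n}(V)$ and $g_n=D_{n,w''|n}(U)$. All terms in (\ref{product}) are non negative, so the products $g_n(\gamma'')f_n(\gamma')$ are bounded in $L_1$.

Let $E_n^k=[f_n(\gamma')\le k,\ g_n(\gamma'')\le k]$. Let $F$ be the conditional expectation of $f_n1_{[f_n\le k]}$ given the last vertex, and let $G$ be that of $g_n1_{[g_n\le k]}$ given the first vertex. Then
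\[
\int_{E_n^k}g_n(\gamma'')f_n(\gamma')\,dP_{n,w|n}=\int(F\circ s)(G\circ t)\,dP_{n,c|n}.
\]
By (\ref{mix2}) this differs from $\int F\,d\mu_n\int G\,d\mu_n$ by at most $k^2(\delta_{n-1}+\rho_n)$, which tends to $0$ as $n\to\infty$. Hence (\ref{trunc}) gives $\tau\big(g_n(\gamma'')f_n(\gamma')\big)=\tau(g_n)\tau(f_n)$. Now (\ref{product}) yields
\[
\phi_w(UT_cV)=\sum_{w=w''cw'}\phi_{w''}(U)\,\phi_{w'}(V),
\]
which is (\ref{mult}). It remains to locate the operators $T_c$ and the kernel of $\phi$.

\medskip
{\sl The pair $(\cR,\cD)$.} If $S$ factors through $\ell_1$, then $\kappa_S$ is absolutely continuous with respect to $\mu\times\mu$. For every large $j$, the measure $\nu_{n,w}$ is carried by the pairs whose $j$th coordinates are joined in $G_j$ by a path of length at most $j$. This set has $\mu_n\times\mu_n$-measure at most $R_j/N_j$, which tends to $0$. So $\nu_{n,w}$ is singular to $\mu\times\mu$, and $\phi$ vanishes on $\cR$.

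Let $f,g$ be bounded by $1$ and supported on $\Omega_n$, and let $j\ge n$. By (\ref{mix1}), replacing $f,g$ by $\E_jf,\E_jg$ changes $\int(T_cf)g\,d\mu$ by at most $\delta_j$. Since $\rho=0$, the sequences $(\xi_k)_{k\ge j}$ and $(\xi_k\zeta_k)_{k\ge j}$ are independent of each other and of all the other variables that now occur. So they can be integrated out as well. Thus $T_c:L_\infty(\mu_n)\to L_1$ is a norm limit of finite rank operators. A weakly compact subset of $L_1(\mu)$ lies arbitrarily close to a uniformly bounded set of functions supported on finitely many $\Omega_n$. Hence $T_c\in\cD$.

\medskip
{\sl The pair $(\cD,\cM)$.} By (\ref{mult}), the coefficient of the empty word in $\phi(UT_cV)$ is $0$, while in $\phi(\Id)$ it is $1$. So $T_c\in\cM$.

Let $S\in\cD$. Put $r_k(\xi,x)=\xi_k$ on $\Omega_n$ and $h_k(\omega,\omega')=r_k(\omega)r_k(\omega')$. For bounded $f,g$ on $\Omega_n$, the sequence $fr_k$ is weakly null, so
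\[
\int f(\omega)g(\omega')h_k\,d\kappa_S=\int S(fr_k)\,gr_k\,d\mu\longrightarrow0 .
\]
By density, $\int Fh_k\,d\kappa_S\to0$ for every bounded Borel function $F$ on $\Omega_n\times\Omega_n$. Let $D$ be the density of the $\nu_{n,w}$-absolutely continuous part of $\kappa_S$. Take $F$ equal to $0$ on a $\nu_{n,w}$-null carrier of the singular part, and equal to the conjugate sign of $D$ elsewhere. Then $\int|D|h_k\,d\nu_{n,w}\to0$.

Under $\nu_{n,w}$, however, the $h_k$ are independent signs with mean $\rho_n^\ell$, where $\ell$ is the length of $w$. So they converge weak$^*$ to the non zero constant $\rho_n^\ell$. It follows that $D=0$, and $\phi$ vanishes on $\cD$.
\eop

\section{Closed Ideals and Primitive Ideals}\label{primitive}

The passage from a corner to the surrounding algebra is classical ring theory \cite{jacobson}; we include the short arguments. An ideal is {\sl primitive} if it is the annihilator of a simple left module. In a Banach algebra $B$ such ideals are closed, and $\Prim B$ denotes the set of them with the hull-kernel topology.

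\begin{corollary}\label{lattice}
Let $B$ be a Banach algebra of cardinality at most $\cc$, not necessarily unital. There are closed ideals $\cI_0\subset\cI\subset\cJ\subset\cI_1$ in $L(L_1)$ with the following properties.
\begin{enumerate}
\item There is a map from the closed ideals of $L(L_1)$ between $\cI$ and $\cJ$ onto the closed ideals of $B$ that preserves arbitrary intersections and closed sums.
\item This map has a right inverse that preserves closed sums and, modulo $\cI$, closed products.
\item $\Prim B$ is homeomorphic to the set of primitive ideals of $L(L_1)$ that contain $\cI$ but not $\cJ$.
\end{enumerate}
\end{corollary}

\pf
Apply Theorem \ref{theorem} to the unitization $A$ of $B$, and identify $A$ with $pQp$. For a closed ideal $Y$ of $A$, let $\widehat Y$ be the closed span of $QYQ$. Let $\cJ$ be the preimage of $\widehat B$ in $L(L_1)$. It is contained in $\cI_1$ because $T\in\cI_1$.

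If $Z$ is a closed ideal of $Q$, then $pZp=Z\cap A$ is a closed ideal of $A$. The first description shows that $Z\mapsto pZp$ preserves closed sums, and the second that it preserves intersections. Clearly $p\widehat Yp=Y$, and $Y\mapsto\widehat Y$ preserves closed sums. It preserves closed products because $Y_1QY_2=Y_1AY_2$. The closed ideals of $B$ are exactly the closed ideals of $A$ contained in $B$, so (1) and (2) follow.

If $X$ is a simple $Q$-module with $pX\ne0$, then $pX$ is a simple $A$-module. Its annihilator is the intersection of $A$ with the annihilator of $X$. Conversely, let $X_0$ be a simple $A$-module. The $Q$-module $Qp\otimes_AX_0$ is generated by its image under $p$, which is $X_0$. Its quotient by the largest submodule annihilated by $p$ is a simple module $X$ with $pX\cong X_0$. Thus $\mathfrak p\mapsto\mathfrak p\cap A$ maps $\{\mathfrak p\in\Prim Q:p\notin\mathfrak p\}$ onto $\Prim A$.

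Such a $\mathfrak p$ is prime and does not contain $p$. So it contains an ideal $Z$ if and only if it contains $pZp$. Every ideal of $A$ has the form $pZp$, so the map is a homeomorphism. It matches the primitive ideals that do not contain $\widehat B$ with those that do not contain $B$, and the latter form a copy of $\Prim B$.
\eop

\begin{corollary}\label{count}
\begin{enumerate}
\item Every compact Hausdorff space of weight at most $\cc$ is homeomorphic to a locally closed subset of $\Prim L(L_1)$. In particular, $L(L_1)$ has exactly $2^\cc$ primitive ideals.
\item Between $\cR$ and $\cD$, and also between $\cD$ and $\cM$, there are $2^\cc$ closed ideals whose quotient algebras are pairwise non isomorphic.
\item Each of these two gaps contains a closed ideal whose quotient algebra has a minimal idempotent.
\end{enumerate}
\end{corollary}

\pf
For (1), apply Corollary \ref{lattice} to $B=C(K)$. The space $K=\beta\N$ has weight $\cc$ and $2^\cc$ points, and $L(L_1)$ has only $2^\cc$ subsets. For (3), take $A=\K$ in Theorem \ref{theorem}.

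For (2), fix a free ultrafilter $\cV$ on $\N$. For each of the $2^\cc$ other free ultrafilters $\cU$ put
\[
A_\cU=\{f\in\ell_\infty:\lim\nolimits_\cU f=\lim\nolimits_\cV f\}.
\]
These algebras are distinct. An isomorphism between two of them permutes the minimal idempotents, which are the unit vectors, so it is induced by a permutation of $\N$. Hence they fall into $2^\cc$ isomorphism classes. By Theorem \ref{theorem}, each is a corner of a quotient by an ideal in the chosen gap. A single quotient has at most $\cc$ corners, so these quotients also fall into $2^\cc$ isomorphism classes.
\eop

The main theorem passes to every space in which $L_1$ is complemented. Examples are $C[0,1]^*$ and $L_1(\mu)$ for every $\sigma$-finite $\mu$ that is not purely atomic.

\begin{corollary}
If $X$ contains a complemented copy of $L_1$, then every unital Banach algebra of cardinality at most $\cc$ is isomorphic to a corner of a quotient of $L(X)$.
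\end{corollary}

\pf
Let $J:L_1\to X$ and $R:X\to L_1$ satisfy $RJ=\Id$. With $\Phi$ and $T$ as in the proof of Theorem \ref{theorem}, put $\Phi_X(S)=\Phi(RSJ)$ and $T_X=JTR$. Then $\Phi_X$ is a bounded unital map onto $A$, and (\ref{Phi}) holds for $\Phi_X$ and $T_X$. Factor out the closed ideal of all $S$ such that $\Phi_X(USV)=0$ for all $U,V\in L(X)$. As before, $\Phi_X$ is a bijective homomorphism from the corner determined by $T_X$ onto $A$.
\eop

Two questions are left open. We do not claim that the map in Corollary \ref{lattice}(1) is injective, and we do not know whether the lattice of closed ideals of every $B$ is isomorphic to an interval of closed ideals of $L(L_1)$. We also do not know whether the idempotent in Theorem \ref{theorem} can be taken to come from a projection on $L_1$. That would make every unital Banach algebra of cardinality at most $\cc$ a quotient of $L(X)$ for some complemented subspace $X$ of $L_1$.

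\end{document}
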